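# Non-Asymptotic Metrological Scaling and Concentration in Floquet Random Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergman, Liao and Yang obtained the average quantum Fisher information (QFI) of two sensing protocols driven by a Floquet random circuit, with the local dimension $q$ sent to infinity at fixed time $t$ and system size $L$. We determine the QFI at finite $q$, for every $L$ and every pure probe, throughout the window $t\ll q^2$. For product probes the asymptotic laws hold with a correction of order $t/q^2$, uniformly in $L$, and the QFI concentrates in the whole window. For the control protocol no larger window can hold for all $L$, and we bound the late-time quantum advantage at all times. For entangled probes we identify an additional term, which restores Heisenberg scaling in $L$ for GHZ probes at every finite $q$. The proofs rest on a bound for the Young diagram carried by one output leg of a repeatedly used Haar gate.

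## I. Introduction

The precision of a quantum sensor is limited by the quantum Fisher information (QFI) of its output state [1]. Independent probes give a QFI linear in their number, the shot-noise limit, while entangled probes can give a quadratic one, the Heisenberg limit [2]. For interacting chaotic sensors the QFI is hard to compute. Floquet random quantum circuits (RQC) [3] offer a minimal model that keeps both locality and periodicity in time.

Bergman, Liao and Yang [4] studied two protocols in this model. In the control protocol, the signal and the Floquet operator alternate. In the state-preparation protocol, the Floquet evolution comes first. For a local signal generator $h$ with $\kappa=\mathrm{Tr}\,h^2/q$, they found the averages $4\kappa Lt$ and $4\kappa Lt^2$ as $q\to\infty$ at fixed $t$ and $L$, and concentration in the same limit. They also treated a global gate from the circular unitary ensemble (CUE), called the random matrix model (RMM). Large $L$ and late times were explored numerically and left open.

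Several other works bear on these regimes. For random matrices, a crossover from linear to quadratic growth at the Heisenberg time is known from fidelity decay [5]. Vallejo-Fabila and Yang [6] expressed the average QFI of Haar-random probes through the spectral form factor. For local dynamics, Lieb–Robinson arguments give upper bounds [7]. Schuster, Haferkamp and Huang [8] proved that two brickwork layers form an approximate $k$-design when $Lk^2\ll q$, up to a logarithm. The QFI has degree $2t$ in the Floquet operator, so their theorem allows a comparison with the CUE when $Lt^2\ll q$.

Here we reach $t\ll q^2$ with no restriction on $L$. Table I summarizes the results for product probes. We also treat arbitrary pure probes, for which the limits $q\to\infty$ and $L\to\infty$ need not commute.

| | Control | State preparation |
|---|---|---|
| Mean, $t\le c_0q^2$, any $L$ | $4Lt\,[\kappa+\mathscr O(t/q^2)]$ | $4Lt^2[\kappa+\mathscr O(t/q^2)]$ |
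| Relative variance, same range | $\mathscr O[\min(1,t/L)\,(t/q^2)^{1/4}]$ | $\mathscr O[\min(1,t/L)\,t/q^2]$ |
| Mean at any $t$, if $L\le q$ or all $\langle h_\mu\rangle_0=0$ | $\mathscr O[L(t+t^2/q^2)]$ | |

*Table I. The QFI of product probes, for $\Vert h\Vert\le1$ and $\kappa$ of order one. Here $c_0=36^{-2}$.*

Our method avoids a diagram-by-diagram expansion. We store the dependence on each gate in an auxiliary register, as in the path-recording method of Ma and Huang [9] and its exact versions [10]. The approximate method applies to $n\ll q$ uses of a two-site gate. The new step is to show that the Young diagram of one output leg has diameter $\mathscr O(\sqrt n)$ up to $n\sim q^2$. Its proof adapts Hammersley's first-moment bound on increasing subsequences [11].

Section II defines the protocols and Sec. III develops the tools. Section IV treats the average QFI, Sec. V its fluctuations, and Sec. VI the remaining questions. Longer proofs are in the appendices.

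## II. The sensing protocols and the quantum Fisher information

Consider a ring of an even number $L$ of qudits of dimension $q$. The Floquet operator is $U=U_{\rm e}U_{\rm o}$, where $U_{\rm o}$ and $U_{\rm e}$ are products of gates on the bonds $(2j-1,2j)$ and $(2j,2j+1)$. The gates are independent Haar unitaries of dimension $d=q^2$, and the same gates act in every period.

The signal gate is $W=e^{-i\theta H_0}$ with $H_0=\sum_\mu h_\mu$. Here $h$ is Hermitian and traceless, with $\|h\|\le1$. The probe $\psi_0$ is any pure state independent of the gates.

We write $\mathbb E$ for the ensemble average and $\mathrm{tr}$ for the normalized trace, so $\kappa=\mathrm{tr}\,h^2$. The symbols $\langle\cdot\rangle_0$, $\mathrm{Var}$ and $\mathrm{Cov}$ denote the mean, variance and symmetrized covariance in $\psi_0$. All constants $C$, and those implied by $\mathscr O$, are absolute.

The control (ctr) protocol applies $(WU)^t$ and the state-preparation (sp) protocol applies $W^tU^t$. Since $WU$ has the same law as $U$, we may set $\theta=0$. With $h_\mu(s)=U^{\dagger s}h_\mu U^s$, the QFI is

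$$
F=4\,\mathrm{Var}\Big[\sum_\mu G_\mu\Big],\qquad G_\mu^{\rm ctr}=\sum_{s=1}^t h_\mu(s),\qquad G_\mu^{\rm sp}=t\,h_\mu(t).\tag{1}
$$

To treat the protocols together, set $\tau=t$ for ctr and $\tau=t^2$ for sp.

The law of $U$ is invariant under conjugation by any single-site unitary. We call this *local invariance*. By Schur's lemma,

$$
\mathbb E\,h_\mu(s)=c(s)h_\mu,\qquad \mathbb E\,G_\mu=\gamma h_\mu,\qquad \gamma_{\rm ctr}=\sum_{s=1}^tc(s),\quad\gamma_{\rm sp}=t\,c(t).\tag{2}
$$

Here $c(s)$ is the average single-site autocorrelation function. It does not depend on $h$, and by translation and reflection symmetry it does not depend on $\mu$.

The operator $G_\mu$ involves only sites and gates within distance $2t$ of $\mu$. If $\mathrm{dist}(\mu,\nu)>4t$, then $G_\mu$ and $G_\nu$ are independent and have disjoint supports. Hence

$$
\mathbb EF=4\gamma^2\,\mathrm{Var}[H_0]+4\!\!\sum_{\mathrm{dist}(\mu,\nu)\le4t}\!\!\Big(\mathbb E\,\mathrm{Cov}[G_\mu,G_\nu]-\gamma^2\,\mathrm{Cov}[h_\mu,h_\nu]\Big).\tag{3}
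$$

## III. The Weingarten calculus for a repeatedly used gate

### A. The record of a gate

This subsection derives the form of exact path recording [10] that we need. Let $u\in\mathrm U(d)$ be one gate. A vector-valued homogeneous polynomial of degree $n$ can be written as

$$
f(u)=\sum_{\mathbf y,\mathbf x}\hat f_{\mathbf{yx}}\,u_{y_1x_1}\cdots u_{y_nx_n}.
$$

We regard the indices as labels of $d$-dimensional registers $Y_l$ and $X_l$, and take $\hat f$ symmetric under permutations of the pairs $(Y_l,X_l)$. Any dependence on other gates is included, with its $L^2$ norm, in the space where $f$ takes values.

Let $\Omega_n=\sum_{\pi\in S_n}d^{\#\text{cycles}(\pi)}\pi$ act on the $X$ registers. It is positive definite, and for every $n$ its inverse is the Weingarten function [12]. The Weingarten formula and the symmetry of the coefficients give $\mathbb E\langle f|g\rangle=n!\,\langle\hat f|\Omega_n^{-1}|\hat g\rangle$. Thus the *record*

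$$
|f\rangle\!\rangle=\sqrt{n!}\;\Omega_n^{-1/2}\hat f
$$

represents $f$ isometrically. Replacing $u$ by $Mu$ applies the transpose $M^{\mathsf T}$ to every $Y_l$.

Now apply the gate once more, and name its input register $X_{n+1}$. Let $S^X_l$ swap $X_l$ with $X_{n+1}$, and define $S^Y_l$ likewise. With $J=\sum_{l\le n}S_l^X$, Jucys' identity [13] reads $\Omega_{n+1}=\Omega_n(d+J)$. Put $D=(d+J)^{-1/2}$, so that $\|D\|^2\le1/(d-n)$ for $n<d$.

**Observation 1.** Let $A$ act on the output of the gate, and let $O$ be a permutation-invariant operator on $Y_1,\dots,Y_{n+1}$. Then

$$
\langle\!\langle uf|O\otimes A|ug\rangle\!\rangle=\langle\!\langle f|\,D\;\mathrm{Tr}_{Y_{n+1}}\Big[\Big(1+\sum_{l\le n}S^X_lS^Y_l\Big)O\,A^{\mathsf T}_{Y_{n+1}}\Big]D\,|g\rangle\!\rangle.\tag{4}
$$

*Proof.* Let $\omega=\sum_y|y\rangle|y\rangle$ join $Y_{n+1}$ to the output, and let $\mathrm{Sym}_{n+1}$ symmetrize the pairs. The coefficient tensor of $ug$ is $\mathrm{Sym}_{n+1}(\hat g\otimes\omega)$. Since $\Omega_{n+1}$ commutes with permutations,

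$$
|ug\rangle\!\rangle=\sqrt{n+1}\;\mathrm{Sym}_{n+1}\big(D|g\rangle\!\rangle\otimes\omega\big).
$$

The operator $O\otimes A$ commutes with $\mathrm{Sym}_{n+1}$, and $(n+1)\mathrm{Sym}_{n+1}=\mathrm{Sym}_n(1+\sum_lS^X_lS^Y_l)$. The vector $D|f\rangle\!\rangle$ absorbs $\mathrm{Sym}_n$. Contracting with $\omega$ gives the partial trace. ∎

For $O=1$, the operator on the right of Eq. (4) is

$$
\mathcal T(A)=D\Big[\mathrm{Tr}A+\sum_{l\le n}S^X_lA^{\mathsf T}_{Y_l}\Big]D,\qquad \|\mathcal T(A)-\mathrm{tr}A\|\le\frac{2n\|A\|}{d-n}\quad(n<d).\tag{5}
$$

The inequality follows by applying $\mathcal T$ to $A-\mathrm{tr}A$ and using $\mathcal T(1)=1$.

### B. The Young diagram of one output leg

Each $Y_l$ consists of two qudits, one for each output leg. Fix a leg, call its qudits $R_1,\dots,R_n$, and let $S_{lj}$ swap $R_l$ and $R_j$. Schur–Weyl duality splits their space into sectors labelled by Young diagrams $\lambda$ with $n$ boxes. Let $\Lambda$ be the larger of the lengths of the first row and first column, so $\Lambda^2\ge n$.

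We use the standard spectrum of Jucys–Murphy elements [13]. The content of a box is its column index minus its row index. On the sector $\lambda$, the eigenvalues of $\sum_{l:\,l\ne j}S_{lj}$ are contents of removable boxes. For an extra qudit $*$, the eigenvalues of $\sum_lS_{l*}$ are contents of addable boxes. Therefore, on that sector,

$$
\Big\|\sum_{l:\,l\neq j}S_{lj}\Big\|\le\Lambda,\qquad\Big\|\sum_lS_{l*}\Big\|\le\Lambda.\tag{6}
$$

**Observation 2.** Start from a unit vector independent of $u$. Apply $u$ a total of $n\le q^2/324$ times, interleaved with any unitaries independent of $u$. In the resulting record, for every traceless $q\times q$ matrix $A$,

$$
\langle\Lambda^8\rangle\le Cn^4,\qquad\Big|\Big\langle\sum_{l<j}S_{lj}\Big\rangle\Big|\le\frac{Cn^2}{q},\qquad\Big|\Big\langle\sum_lA^{\mathsf T}_{R_l}\Big\rangle\Big|\le\frac{Cn^2\|A\|}{q^2}.\tag{7}
$$

The proof is in Appendix A. The rest of the circuit enters only through the interleaved unitaries, so these bounds do not depend on $L$.

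### C. Averaging over local frames

Take $k\le4$ copies of the ring, each evolved by the same $U^t$, with $t\le c_0q^2$ and $c_0=36^{-2}$. Every gate is used $n=kt\le q^2/324$ times. Let $\langle\cdot\rangle_k$ denote expectation in the record of $(U^t\psi_0)^{\otimes k}$.

To site $\mu$ we assign its output leg in the layer $U_{\rm e}$, and define

$$
\mathcal N_\mu(A_1,\dots,A_m)=\sum_{l_1,\dots,l_m\ \text{distinct}}(A_1^{\mathsf T})_{R_{l_1}}\cdots(A_m^{\mathsf T})_{R_{l_m}}.
$$

Local invariance converts Observation 2 into the following estimates.

**Observation 3.** Let $\mu_1,\dots,\mu_r$ be distinct sites. Let $\mathcal N_{\mu_j}$ have $m_j\ge1$ traceless arguments of norm at most one, with $\sum_jm_j\le4$. With $\epsilon=\sqrt n/q$,

$$
\Big|\Big\langle\prod_j\mathcal N_{\mu_j}\Big\rangle_k\Big|\le C\prod_jw_{m_j},\qquad w_1=\epsilon,\qquad w_m=n^{m/2}\epsilon\quad(m\ge2).\tag{8}
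$$

Moreover, $|\langle\mathcal N_\mu(h,h)\rangle_k|\le Cn^2/q^2$.

**Observation 4.** Let $O$ be a product of at most four factors $h_\mu$, each acting on one of two copies. Call a factor *isolated* if no other factor, in either copy, sits on the same gate of $U_{\rm e}$. Then

$$
\langle O\rangle_2=\mathrm{tr}\,O+\mathscr O(t/q^2),\qquad|\langle O\rangle_2|\le C(t/q^3)^r\ \text{ if $r$ factors are isolated}.\tag{9}
$$

Both are proved in Appendix B.

## IV. Non-asymptotic scaling of the QFI

### A. Scaling of the QFI in RQC

**Theorem 1.** For both protocols, every even $L$, every probe and $1\le t\le c_0q^2$,

$$
\mathbb EF=4L\tau\big[\kappa+\mathscr O(t/q^2)\big]+4\gamma^2\,\mathrm{Var}[H_0],\qquad\gamma^2\le C\tau/q^2.\tag{10}
$$

For a product probe, $\mathrm{Var}[H_0]\le L$ and the last term is absorbed in the error. More generally, it is negligible whenever $\mathrm{Var}[H_0]\ll\kappa Lq^2$.

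*Proof.* We prove the bound on $\gamma$ together with

$$
\mathbb E\,\mathrm{Cov}[G_\mu,G_\nu]=\kappa\tau\,\delta_{\mu\nu}+\begin{cases}\mathscr O(\tau t/q^2),&\mu,\nu\text{ on the same gate of }U_{\rm e},\\ \mathscr O(\tau/q^2),&\text{otherwise.}\end{cases}\tag{11}
$$

For each $\mu$, the sum in Eq. (3) has at most $8t+1$ terms, so Eq. (10) follows.

*Control protocol.* On the record, $i\partial_\theta$ acts as $\sum_\mu Q_\mu$, where the operators $Q_\mu=\mathcal N_\mu(h)$ commute. For one copy, $Q_\mu$ maps $U^t\psi_0$ to $U^tG_\mu\psi_0$. The product rule gives

$$
\langle Q_\mu Q_\nu\rangle_k=\mathbb E\big(k\,\mathrm{Cov}[G_\mu,G_\nu]+k^2\langle G_\mu\rangle_0\langle G_\nu\rangle_0\big),
$$

and therefore

$$
\mathbb E\,\mathrm{Cov}[G_\mu,G_\nu]=2\langle Q_\mu Q_\nu\rangle_1-\tfrac12\langle Q_\mu Q_\nu\rangle_2.\tag{12}
$$

For $\mu\ne\nu$, both terms are $\mathscr O(t/q^2)$ by Eq. (8). For $\mu=\nu$, write $Q_\mu^2=n\kappa+\mathcal N_\mu(h^2-\kappa)+\mathcal N_\mu(h,h)$. The last bounds of Observations 2 and 3 give

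$$
\langle Q_\mu^2\rangle_k=kt\kappa+\mathscr O(t^2/q^2).\tag{13}
$$

This proves Eq. (11). Also $\gamma\langle h_\mu\rangle_0=\langle Q_\mu\rangle_1=\mathscr O(\sqrt t/q)$ for every $h$ and $\psi_0$, which bounds $\gamma$.

*State-preparation protocol.* Here

$$
\mathbb E\,\mathrm{Cov}[G_\mu,G_\nu]=t^2\langle h_\mu h_\nu\otimes1-h_\mu\otimes h_\nu\rangle_2 .
$$

On a common gate we use the first part of Eq. (9). On different gates the second part gives $\mathscr O(t^4/q^6)=\mathscr O(\tau/q^2)$. The case of a single isolated factor gives $|c(t)|\le Ct/q^3$, which bounds $\gamma$. ∎

### B. Initial entangled state

The last term of Eq. (10) is absent from the asymptotic theory. Average autocorrelations of Floquet circuits are known to have nonzero tails [14], and this changes the scaling with $L$. Let $\Delta$ be the spectral width of $h$. The GHZ state built from its extremal eigenvectors has $\mathrm{Var}[H_0]=\Delta^2L^2/4$.

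**Theorem 2.** For every $q\ge2$ and even $L\ge4$, this probe gives at $t=2$

$$
\mathbb EF_{\rm ctr}=c(2)^2\Delta^2L^2+\mathscr O(L),\qquad\mathbb EF_{\rm sp}=4c(2)^2\Delta^2L^2+\mathscr O(L),\qquad c(2)=\frac{q^2-1}{(q^4-1)^2}.\tag{14}
$$

*Proof.* At $t=2$ the sum in Eq. (3) is $\mathscr O(L)$. Clearly $c(1)=0$, so it remains to compute

$$
c(2)\,\kappa=\mathbb E\,\mathrm{tr}\big[(U^\dagger h_2U)(Uh_2U^\dagger)\big].
$$

Let $u$ and $u'$ be the gates on $(1,2)$ and $(2,3)$. On traceless operators at site 2, define $\mathcal A(B)=\mathrm{tr}_1(uBu^\dagger)$ and $\mathcal A'(B)=\mathrm{tr}_3(u'Bu'^\dagger)$.

The gate on $(L,1)$ occurs only in $Uh_2U^\dagger$, and averaging it gives $u'\mathcal A(h)u'^\dagger$. The gate on $(3,4)$ occurs only in $U^\dagger h_2U$, and averaging it gives $u^\dagger\mathcal A'^{*}(h)u$. Hence $c(2)\kappa=\mathbb E\,\mathrm{tr}[h\,\mathcal A'\mathcal A\mathcal A'\mathcal A(h)]$.

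In an orthonormal Hermitian basis, the entries of $\mathcal A$ are matrix elements of the adjoint representation of $\mathrm{SU}(q^2)$. Schur orthogonality gives $\mathbb E\mathcal A_{ij}\mathcal A_{kl}=\delta_{ik}\delta_{jl}/(q^4-1)$, and likewise for the independent matrix $\mathcal A'$. Summing over the $q^2-1$ basis elements yields $(q^2-1)c(2)=(q^2-1)^2/(q^4-1)^2$. ∎

Reference [4] suggests extending linear scaling in $L$ to small $q$ and large $L$. Theorem 2 shows that this fails for GHZ probes. The coefficient is small, with $c(2)=1/75$ for qubits, so the effect requires long chains.

### C. Late times and the RMM

**Theorem 3.** For every $q\ge2$, every even $L$, every probe and every $t\ge1$,

$$
\mathbb EF_{\rm ctr}\le C\Big(t+\frac{t^2}{q^2}\Big)\Big(L+\frac1q\sum_{\mu\ne\nu}|\langle h_\mu h_\nu\rangle_0|\Big).\tag{15}
$$

The proof is in Appendix C. The second bracket is at most $2L$ if $L\le q$, and it equals $L$ for product probes with $\langle h_\mu\rangle_0=0$. In these cases the coefficient of any $t^2$ growth is at most $CL/q^2$.

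For $L=2$, the operator $U$ is a CUE matrix of dimension $N=q^2$. Conversely, the RMM on an even number of qudits in a uniform field takes this form when the qudits are grouped into two halves. For that model, Theorem 1 gives, for every probe and $t\le c_0N$,

$$
\mathbb EF_{\rm RMM}=4\tau\big[\mathrm{tr}\,H_0^2+\mathscr O(\|H_0\|^2\,t/N)\big].\tag{16}
$$

This case also shows that the scale $q^2$ is sharp. For the CUE, every traceless operator has autocorrelation $c(s)=[\min(s,N)-1]/(N^2-1)$ for $s\ge1$ [14]. With $G=G_1^{\rm ctr}+G_2^{\rm ctr}$,

$$
\mathbb E\,\mathrm{tr}\,G^2=2\kappa\Big[t+2\sum_{s=1}^{t-1}(t-s)c(s)\Big].
$$

Now average over Haar-random product probes. Then $\langle G^2\rangle_0$ averages to $\mathrm{tr}\,G^2$, while $\langle G\rangle_0^2$ averages to at most $\mathrm{tr}\,G^2/(q+1)$. As $q\to\infty$ with $x=t/q^2$ fixed,

$$
\frac{\mathbb EF_{\rm ctr}}{4\kappa Lt}\longrightarrow\begin{cases}1+x^2/3,&x\le1,\\ x+1/(3x),&x\ge1.\end{cases}\tag{17}
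$$

This is the known random matrix crossover [5]. It shows that a linear law valid for all $L$ cannot extend to $t\sim q^2$, and that the time dependence in Eq. (15) is attained.

## V. Bounding the fluctuation of the QFI

Lipschitz bounds on the QFI [4] deteriorate as $t$ and $L$ grow. We use fourth moments instead. Set $\delta=1/4$ for ctr and $\delta=1$ for sp.

**Theorem 4.** Let $1\le t\le c_0q^2$. For every probe and $t+L\le q^2$,

$$
\mathbb E\Big(\frac F{4L\tau}-\kappa\Big)^2\le C\Big(\frac{t+L}{q^2}\Big)^\delta.\tag{18}
$$

For product probes and every even $L$,

$$
\mathbb E\Big(\frac{F-\mathbb EF}{4L\tau}\Big)^2\le C\min\Big(1,\frac tL\Big)\Big(\frac t{q^2}\Big)^\delta.\tag{19}
$$

*Proof.* Let $\mathcal S$ be a set of $\ell$ sites in a ring of any length, with $\eta=(t+\ell)/q^2\le1$. Put $V=V(\mathcal S)=\mathrm{Var}[\sum_{\mu\in\mathcal S}G_\mu]$. We first show

$$
\mathbb E\,(V-\kappa\ell\tau)^2\le C(\ell\tau)^2\eta^\delta,\tag{20}
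$$

which contains Eq. (18). Equation (11) gives $\mathbb EV=\ell\tau[\kappa+\mathscr O(\eta)]$. It therefore suffices to prove $\mathbb EV^2\le(\ell\tau)^2(\kappa^2+C\eta^\delta)$.

*State-preparation protocol.* With $H=\sum_{\mu\in\mathcal S}h_\mu$, we have $\mathbb EV^2\le t^4\langle H^2\otimes H^2\rangle_2$. Expand the right side into products of four factors. The numbers of terms with $0$, $1$, $2$ and $4$ isolated factors are $\mathscr O(\ell^2)$, $\mathscr O(\ell^2)$, $\mathscr O(\ell^3)$ and $\mathscr O(\ell^4)$. Terms with an isolated factor are traceless. Equation (9) then gives $\langle H^2\otimes H^2\rangle_2=\ell^2[\kappa^2+\mathscr O(\eta)]$.

*Control protocol.* Let $Q=\sum_{\mu\in\mathcal S}Q_\mu$. In a power $Q_\mu^p$, group the factors that act on the same register. Split each resulting power of $h$ into scalar and traceless parts. A scalar part uses at least two factors and contributes at most $n$ on summation. Hence $Q_\mu^p$ is a sum of

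- the scalar $\mathrm{tr}\,Q_\mu^p=\mathscr O(n^{p/2})$, with the trace taken over $R_1,\dots,R_n$, and
- boundedly many operators $\mathcal N_\mu$ with $m\ge1$ traceless arguments and coefficients $\mathscr O(n^{(p-m)/2})$.

Apply Eq. (8) to each monomial of $Q^4$. If no site occurs exactly once, its expectation differs from its normalized trace by $\mathscr O(n^2\epsilon)$. If $r\ge1$ sites occur exactly once, its trace vanishes and its expectation is $\mathscr O(n^2q^{-r})$. The numbers of such monomials are as in the previous case. For $k=1,\dots,4$ we obtain

$$
\langle Q^4\rangle_k=3k^2(\kappa\ell t)^2+k\ell t\,(\mathrm{tr}\,h^4-3\kappa^2)+\mathscr O(\ell^2t^2\sqrt\eta).\tag{21}
$$

We next evaluate the same quantity for each realization. Let $\psi$ be the output state with the signal applied on $\mathcal S$ only. Put $\xi=i\partial_\theta\psi$ and $\zeta=-\partial_\theta^2\psi$, and let $\perp$ denote components orthogonal to $\psi$. Then $V=\|\xi_\perp\|^2$. Normalization implies that $g=\langle\psi|\xi\rangle$ is real and that $\langle\psi|\zeta\rangle=V+g^2+iy$ with $y$ real.

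Decompose $-\partial_\theta^2\psi^{\otimes k}$ by the number of copies orthogonal to $\psi$. This gives

$$
\langle Q^4\rangle_k=\mathbb E\Big[(kV+k^2g^2)^2+k^2y^2+k\|\zeta_\perp+2(k-1)g\,\xi_\perp\|^2+2k(k-1)V^2\Big].\tag{22}
$$

This is a quartic polynomial in $k$ without constant term, so its values at $k=1,\dots,4$ determine its coefficients. Comparing the coefficients of $k^3$ and $k^2$ with Eq. (21) gives

$$
6\,\mathbb E\,g^2V=\mathscr O(\ell^2t^2\sqrt\eta),
$$

$$
\mathbb E\big[3V^2+y^2+4g\,\mathrm{Re}\langle\zeta_\perp|\xi_\perp\rangle-8g^2V\big]=3(\kappa\ell t)^2+\mathscr O(\ell^2t^2\sqrt\eta).
$$

Since $\mathbb E\|\zeta\|^2=\langle Q^4\rangle_1=\mathscr O(\ell^2t^2)$, the Cauchy–Schwarz inequality bounds the mixed term by $C\ell^2t^2\eta^{1/4}$. Dropping $y^2\ge0$ proves Eq. (20).

*Long rings.* For $L\le32t$, Eq. (19) follows from Eq. (18). Otherwise, cut the ring into consecutive arcs $\mathcal S_j$ with lengths between $4t$ and $8t$. For a product probe, generators on nonadjacent arcs have zero covariance in every realization. Thus

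$$
F/4=\sum_j\big[V(\mathcal S_j\cup\mathcal S_{j+1})-V(\mathcal S_j)\big].
$$

There are $\mathscr O(L/t)$ summands, each of variance at most $C(t\tau)^2(t/q^2)^\delta$ by Eq. (20). Summands whose labels differ cyclically by more than two are independent. This proves Eq. (19). ∎

## VI. Discussion and Conclusion

For product probes, the scaling laws of Ref. [4] hold in individual realizations with high probability for $t\ll q^2$, in rings of any length. The relevant scale is the dimension of one gate, and the proof never compares the whole circuit with a global Haar unitary. Long-range correlations in the probe survive through the term $4\gamma^2\mathrm{Var}[H_0]$.

Several limitations remain. We have not optimized the constants, and Theorems 1 and 4 are empty for $q<36$. The window is shown to be sharp only for the control protocol at $L=2$. For long rings the linear law may persist much longer, possibly until $t\sim q^L$. Concentration for entangled probes is proved only for $L\ll q^2$, and we do not claim that the exponent $1/4$ is optimal.

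## Appendix A: Proof of Observation 2

Let $O_n$ and $O_{n+1}=O_n+O'$ be permutation-invariant operators on the first $n$ and $n+1$ registers $R_l$. Let $f$ be the state just before the next use of the gate, and put $\chi=D|f\rangle\!\rangle$. Unitaries independent of $u$ do not change the reduced state of the record.

In Eq. (4) with $A=1$, the part $O_n$ contributes $D(d+J)O_nD=O_n$. Tracing out the other leg of $Y_{n+1}$ in the remaining part gives

$$
\langle O_{n+1}\rangle-\langle O_n\rangle=\langle\chi|\,q\,\mathrm{Tr}_{n+1}O'+\sum_{l\le n}S_l^X\,\mathrm{Tr}_{n+1}(S_{l,n+1}O')\,|\chi\rangle.\tag{A1}
$$

A Hermitian operator $P$ on $R_1,\dots,R_n$ commutes with $S_l^X$ and $D$. Hence

$$
|\langle\chi|S_l^XP|\chi\rangle|\le\langle\chi|\,|P|\,|\chi\rangle\le\frac{\langle|P|\rangle}{d-n}.\tag{A2}
$$

Let $\Pi_I^\pm$ be the symmetrizer or antisymmetrizer of the registers in a set $I$. Fix a sign and put $P_K=\sum_{|I|=K}\Pi_I^\pm$. This operator is central in the group algebra of $S_n$, so it is a nonnegative scalar on each sector. If the first row (for $+$) or column (for $-$) has length at least $K$, the branching rule shows that $\Pi_I^\pm$ is a nonzero projector on that sector. The scalar is then at least one. Thus $p_K(n)=\langle P_K\rangle$ bounds the probability of such a row or column.

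For $O_n=P_K$, the increment is $O'=\sum_{|I|=K-1}\Pi^\pm_{I\cup\{n+1\}}$. From $\Pi^\pm_{I\cup\{n+1\}}=K^{-1}(1\pm\sum_{i\in I}S_{i,n+1})\Pi^\pm_I$ we get

$$
\mathrm{Tr}_{n+1}\Pi^\pm_{I\cup\{n+1\}}=\frac{q\pm(K-1)}K\,\Pi^\pm_I,
$$

$$
\mathrm{Tr}_{n+1}\big(S_{l,n+1}\Pi^\pm_{I\cup\{n+1\}}\big)=\begin{cases}\pm\dfrac{q\pm(K-1)}K\,\Pi^\pm_I,&l\in I,\\[2mm] \Pi^\pm_{I\cup\{l\}},&l\notin I.\end{cases}
$$

The terms with $l\notin I$ count every $K$-element set $K$ times. Equations (A1) and (A2) therefore give the closed recursion

$$
p_K(n+1)-p_K(n)\le\frac1{d-n}\Big[\frac{(q+K-1)^2}K\,p_{K-1}(n)+K\,p_K(n)\Big].\tag{A3}
$$

For $K\le q$ and $n\le d/2$, it implies

$$
p_K(n+1)\le(1+2/d)^Kp_K(n)+(8/K)\,p_{K-1}(n).
$$

The initial values are $p_0=1$ and $p_K(0)=0$ for $K\ge1$. Induction with Pascal's rule yields

$$
p_K(n)\le\frac{8^K}{K!}\binom nK(1+2/d)^{Kn}\le\Big(\frac{8e^3n}{K^2}\Big)^K.
$$

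Since $8e^3<162$, we have $\Pr(\Lambda\ge K)\le2^{1-K}$ for $18\sqrt n\le K\le q$. This range includes $K=q$, and $\Lambda\le n\le q^2$ always. Hence

$$
\langle\Lambda^8\rangle\le(18\sqrt n)^8+\sum_{K\ge1}K^82^{1-K}+q^{16}2^{1-q}\le Cn^4 .
$$

For $O_n=\sum_{l<j}S_{lj}$, the two partial traces in Eq. (A1) are $n$ and $q+\sum_{j:\,j\ne l}S_{lj}$. By Eq. (6), the increment is at most $n(2q+\langle\Lambda\rangle)/(d-n)\le Cn/q$ in modulus.

For $O_n=\sum_lA^{\mathsf T}_{R_l}$, the partial traces are $0$ and $A^{\mathsf T}_{R_l}$. The increment is at most $n\|A\|/(d-n)$ in modulus. Summing the increments completes the proof. ∎

## Appendix B: Proofs of Observations 3 and 4

### 1. A bound for covariant multilinear maps

Let $\mathcal Q$ be an operator on $k\le4$ copies of the ring. Suppose it depends multilinearly on $m_j\ge1$ matrices attached to each of the distinct sites $\mu_1,\dots,\mu_r$, with $\sum_jm_j\le4$. We call $\mathcal Q$ *covariant* if conjugating all matrices attached to $\mu_j$ by a unitary $v$ conjugates $\mathcal Q$ by $v^{\otimes k}$ at that site.

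Regard each matrix as acting on its own auxiliary qudit, called a *slot*, and extend $\mathcal Q$ linearly to operators on all slots. Let $\sigma_j$ permute the $m_j$ slots and the $k$ copies of site $\mu_j$, and put $\sigma=\bigotimes_j\sigma_j$. Write $\sigma^{-1}=\sum_aB_a\otimes B_a'$, with $B_a$ on the slots and $B_a'$ on the copies. Define

$$
\Theta_\sigma=\sum_a\mathrm{tr}'\big[B_a'\,\mathcal Q(B_a)\big],
$$

where $\mathrm{tr}'$ is the normalized partial trace over these $kr$ qudits.

Let $z(\sigma_j)$ count the cycles of length at least two that contain only slots. Put $e_j=z(\sigma_j)$, except that $e_j=-1$ when $m_j=1$ and $\sigma_j$ fixes the slot. We claim that, for $q\ge8$ and traceless arguments of norm at most one,

$$
\|\mathcal Q\|\le C\max_\sigma\|\Theta_\sigma\|\prod_jq^{\,e_j-m_j}.\tag{B1}
$$

To prove this, define $Z$ by $\mathcal Q(B)=\mathrm{Tr}_{\rm slots}[(B\otimes1)Z]$. Covariance says that $Z$ commutes with $v^{\otimes(m_j+k)}$ for each $j$. Thus $Z$ equals its own Haar average, and the Weingarten formula gives

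$$
Z=q^{kr}\sum_{\pi,\sigma}\prod_j\mathrm{Wg}_q(\pi_j\sigma_j^{-1})\;\pi\otimes\Theta_\sigma .
$$

Here $|\mathrm{Wg}_q(\rho)|\le Cq^{-m_j-k-|\rho|}$ [12], where $|\rho|$ is the least number of transpositions needed to write $\rho$.

Contracting $\pi_j$ with the arguments gives zero if $\pi_j$ fixes a slot. Otherwise it gives an operator of norm at most $q^{z(\pi_j)}$. A transposition merges two cycles or splits one, and in either case it raises $z$ by at most one. Hence $z(\pi_j)-|\pi_j\sigma_j^{-1}|\le z(\sigma_j)$. In the exceptional case, $z(\pi_j)=0$ and $\pi_j\ne\sigma_j$, so the exponent is at most $-1$. This proves Eq. (B1).

### 2. Proof of Observation 3

Let $\mathcal V$ be the isometry sending an input of the $k$ copies to the record of its output. Put $\mathcal Q=\mathcal V^\dagger\prod_j\mathcal N_{\mu_j}\mathcal V$. This is the coefficient of $\prod_{j,i}x_{ji}$ in

$$
\mathbb E\big[(U^{\dagger t}(MU)^t)^{\otimes k}\big],\qquad M=\bigotimes_j\Big(1+\sum_ix_{ji}A_{ji}\Big)_{\mu_j}.
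$$

It is therefore covariant by local invariance.

Maximally entangle each of the $kr$ input qudits with a reference qudit, and put the other inputs in a unit vector $\phi$. Call the resulting record $\Psi_\phi$. Observation 2 applies to it. Since $\sum_aB_a^{\mathsf T}\otimes B_a'^{\mathsf T}=\sigma$,

$$
\langle\phi'|\Theta_\sigma|\phi\rangle=\langle\!\langle\Psi_{\phi'}|\prod_j\Sigma_j|\Psi_\phi\rangle\!\rangle.\tag{B2}
$$

Here $\Sigma_j$ is the sum, over distinct $l_1,\dots,l_{m_j}$, of $\sigma_j$ acting on $R_{l_1},\dots,R_{l_{m_j}}$ and the references of site $\mu_j$. It commutes with permutations of the $R_l$, so it preserves each sector $\lambda$. Dropping the index $j$, we have three bounds on that sector.

1. Always $\|\Sigma\|\le n^m$.
2. If $\sigma$ moves a slot $i$, then $\|\Sigma\|\le Cn^{m-1}\Lambda$. To see this, write $\sigma=\sigma'(i\,i')$ with $\sigma'$ fixing $i$. Summing over $l_i$ turns the transposition into one of the sums in Eq. (6), with at most three terms omitted.
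3. If $z(\sigma)=2$, then $m=4$ and $\|\Sigma\|\le Cn^2\Lambda^2$. Up to a permutation of the references, $\Sigma$ is $(2\sum_{l<l'}S_{ll'})^2$ minus $\mathscr O(n^3)$ permutations, and $n\le\Lambda^2$.

By Hölder's inequality and Eq. (7), each $\Lambda$ may be replaced by $C\sqrt n$ when bounding Eq. (B2). In Eq. (B1), a site with $m\ge2$ then contributes at most

$$
Cq^{z-m}n^{m-z/2}=Cn^{m/2}\epsilon^{m-z}\le Cw_m .
$$

A site with $m=1$ contributes $C\sqrt n/q$ if its slot is moved and $n/q^2$ if it is fixed. Both are at most $Cw_1$, which proves Eq. (8).

Finally, consider one site with $m=2$. If $z=0$, the contribution is at most $n^2/q^2$. If $z=1$, then $\Sigma$ is $2\sum_{l<l'}S_{ll'}$ times a permutation of the references, which only changes the input vector. The second bound in Eq. (7) holds for every input, so the Hermitian operator $\mathcal V^\dagger\sum_{l<l'}S_{ll'}\mathcal V$ has norm at most $Cn^2/q$. The prefactor $q^{-1}$ in Eq. (B1) gives $Cn^2/q^2$. ∎

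### 3. Proof of Observation 4

The final uses of the gates of $U_{\rm e}$, in both copies, commute. Any of them may therefore be regarded as the last operation. Factorize $O$ over pairs consisting of a gate and a copy. By Eq. (5), each of the at most four nontrivial factors may be replaced by its normalized trace at a cost $\mathscr O(t/q^2)$. This proves the first claim.

For the second, replace the isolated factors by $A_j-\mathrm{tr}A_j$, and let $O_0$ be the product of the remaining factors. The average Heisenberg evolution of this operator is a covariant map $\mathcal Q$ with all $m_j=1$.

Let $\mathcal V'$ be the record isometry that omits the $r$ gate uses immediately preceding the isolated factors. These belong to different gates, so Eq. (5) applies to each separately:

$$
\mathcal Q=\mathcal V'^\dagger\,O_0\prod_j\mathcal T_j(A_j-\mathrm{tr}A_j)\,\mathcal V'.
$$

Introduce references as before. The analogue of Eq. (B2) contains $O_0$, and in place of $\Sigma_j$ it contains

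$$
D\sum_{l=1}^{2t-1}S_l^X\big(\sigma_j^{(l)}-\mathrm{tr}_{\rm slot}\,\sigma_j\big)D,
$$

where $\sigma_j^{(l)}$ acts on $R_l$ and the references. This operator has norm at most $Ct/q^2$. Hence $\|\Theta_\sigma\|\le C(t/q^2)^r$, and Eq. (B1) supplies a further factor $q^{-r}$. ∎

## Appendix C: Proof of Theorem 3

Write $G_\mu[A]=\sum_{s=1}^tA_\mu(s)$ for traceless Hermitian $A$. Local invariance and Schur–Weyl duality give

$$
\mathbb E\,G_\mu[A]^2=\alpha\,\mathrm{tr}A^2+\beta A_\mu^2,\qquad\mathbb E\,G_\mu[A]G_\nu[B]=M_{\mu\nu}A_\mu B_\nu\quad(\mu\neq\nu).
$$

Since $F\le4\sum_{\mu,\nu}\langle G_\mu G_\nu\rangle_0$, it suffices to show

$$
\|\mathbb E\,G_\mu^2\|\le C(t+t^2/q^2),\qquad|M_{\mu\nu}|\le C(t+t^2/q^2)/q.\tag{C1}
$$

Both left sides are at most $t^2$, which settles $q<36$. Assume now $q\ge36$.

**Diagonal terms.** Put $a_t=\alpha+\beta=\mathbb E\,\mathrm{tr}\,G_\mu[A]^2/\mathrm{tr}A^2$. Apply Eq. (13) to an $A$ with $\|A\|=1$ and $\mathrm{tr}A^2\ge1/2$, and average over a basis of probes. This gives $a_t\le Ct$ for $t\le T=\lfloor c_0q^2\rfloor$.

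The Hilbert–Schmidt norm is invariant under conjugation by $U$, so $\sqrt{a_{t+s}}\le\sqrt{a_t}+\sqrt{a_s}$. Cutting time into intervals of length at most $T$ gives

$$
a_t\le C(t+t^2/q^2)\quad\text{for all }t.\tag{C2}
$$

Positivity for $A=\mathrm{diag}(1,-1,0,\dots,0)$ requires $\alpha\ge0$ and $\beta\ge-2\alpha/q$. Thus $\alpha\le2a_t$ and $\beta\le a_t$, so $\|\mathbb E\,G_\mu^2\|\le3a_t$.

**Off-diagonal terms.** Let $\{E_a\}$ be a Hilbert–Schmidt orthonormal basis of traceless Hermitian matrices, so that $\sum_aE_a\otimes E_a$ is the swap minus $1/q$. For $\Gamma_\mu=\sum_aG_\mu[E_a](E_a)_\mu$,

$$
\mathbb E\,\mathrm{tr}\,\Gamma_\mu^\dagger\Gamma_\nu=(q-1/q)^2M_{\mu\nu}.\tag{C3}
$$

Take the ring maximally entangled with a reference ring, and let $*$ be the reference of site $\mu$. In the record after $t$ periods,

$$
\mathbb E\,\mathrm{tr}\,\Gamma_\mu^\dagger\Gamma_\mu=\langle\mathcal J^2\rangle,\qquad\mathcal J=\sum_{l=1}^t(S_{l*}-1/q).
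$$

On the sector $\lambda$, the eigenvalues of $\mathcal J$ have the form $\lambda_i-i+1-t/q$ with $1\le i\le q$. On the same sector, the quadratic Casimir operator of $\mathrm{SU}(q)$ is

$$
\mathcal C=\sum_a\mathcal N_\mu(E_a)^2=\sum_{i=1}^q(\lambda_i-t/q)^2+\sum_{i<j}(\lambda_i-\lambda_j).
$$

The last sum is nonnegative, so $\mathcal J^2\le2\mathcal C+2q^2$. Moreover $\langle\mathcal C\rangle=a_t\sum_a\mathrm{tr}E_a^2\le qa_t$, and trivially $\|\mathcal J\|\le2t$. The Cauchy–Schwarz inequality in Eq. (C3) now gives

$$
|M_{\mu\nu}|\le C\min\big(a_t/q+1,\;t^2/q^2\big).
$$

Use the first entry together with Eq. (C2) for $t\ge q$, and the second entry for $t<q$. This proves Eq. (C1). ∎
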